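\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[a4paper, total={6.6in, 9.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\DD{{\mathbb D}}
\newcommand\HH{{\mathcal H}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}
\newcommand\cY{{\mathcal Y}}
\newcommand\x{\bm{x}}
\newcommand\uu{\bm{u}}
\newcommand\vv{\bm{v}}
\newcommand\tri{\coloneqq}
\newcommand\pa{\partial}
\newcommand\tn{\widetilde{\nabla}}
\newcommand\ty{\tilde{\partial}_y}
\newcommand\ind{\mathbf{1}}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

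\begin{document}

\title{A short proof of the transition threshold bound\\ for the Navier-Stokes-Coriolis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Sun, Wang, Wei and Zhang proved that the Couette flow of the three-dimensional Navier-Stokes-Coriolis system, in the linearly stable regime, is stable under Sobolev perturbations of size $\mathrm{Re}^{-\alpha}$, where $\alpha>\frac23$ on $\T\times\R^2$ and $\alpha\geq\frac56$ on $\T\times\R\times\T$. We give a short proof of both results by a contraction argument. We cut frequency space into unit cubes and integrate in time before summing over the cubes. The nonlinear analysis then reduces to one estimate for the product of two solutions of the linearized system, and no nonlinear energy estimate or ghost multiplier is needed. On $\T\times\R^2$ the proof also reaches the endpoint $\alpha=\frac23$ and removes the $L^1$-type assumption on the data.
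\end{abstract}

\section{Introduction}

We study a viscous incompressible fluid in a frame rotating about $\vec e_3=(0,0,1)$:
\begin{equation*}
\pa_t\vv+\vv\cdot\nabla_{\x_1}\vv+\beta\vec e_3\times\vv-\nu\Delta_{\x_1}\vv+\nabla_{\x_1}P=0,\qquad \dive_{\x_1}\vv=0 .
\end{equation*}
Here $\x_1=(x_1,y,z)\in\T\times\DD$, where $\T=\R/2\pi\Z$ and $\DD$ is $\R^2$ or $\R\times\T$. The viscosity is $\nu=\mathrm{Re}^{-1}$, and $\beta$ measures the rotation. The difference $\uu=\vv-(y,0,0)$ from the Couette flow solves
\begin{equation}\label{eq-u}
\left\{\begin{array}{l}
\pa_t\uu+y\pa_{x_1}\uu+((1-\beta)u^2,\beta u^1,0)-\nu\Delta_{\x_1}\uu+\nabla_{\x_1}P^L=-\uu\cdot\nabla_{\x_1}\uu-\nabla_{\x_1}P^{NL},\\[1ex]
\dive_{\x_1}\uu=0,\qquad \uu|_{t=0}=\uu_{in},
\end{array}\right.
\end{equation}
with $\Delta_{\x_1}P^L=(\beta-2)\pa_{x_1}u^2-\beta\pa_yu^1$ and $\Delta_{\x_1}P^{NL}=-\dive_{\x_1}(\uu\cdot\nabla_{\x_1}\uu)$. We assume throughout that the Bradshaw-Richardson number $B_\beta\tri\beta(\beta-1)$ is positive. The zero mode $f_0$ of a function is its average in $x_1$, and $f_{\neq}\tri f-f_0$.

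\subsection{Background and known results}

The transition threshold problem \cite{TTRD,BGM} asks for which $\alpha$ perturbations of size $\nu^\alpha$ stay close to the laminar flow. For Sobolev perturbations without rotation, $\alpha=\frac13$ suffices in two dimensions \cite{MZ}. In three dimensions, where the lift-up effect makes the zero modes grow, Bedrossian, Germain and Masmoudi \cite{BGM} obtained $\alpha=\frac32$, and Wei and Zhang \cite{WZ} obtained $\alpha=1$.

When $B_\beta>0$, the zero modes oscillate and disperse instead of growing. On $\T\times\R\times\T$, Huang, Sun and Xu \cite{HSX} proved stability for $\alpha=1$. Coti Zelati, Del Zotto and Widmayer \cite{CDW} reached $\alpha=\frac89$ for data with zero average in $(x_1,z)$. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} then proved stability for $\alpha\geq\frac56$ without this restriction, and for $\alpha>\frac23$ on $\T\times\R^2$.

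The proof in \cite{LSWWZ} is an energy method with four time-dependent Fourier multipliers, coupled with Strichartz estimates for the zero modes. One of the multipliers is designed for the reaction term and loses a power of $|\ln\nu|$. It has since been used for stratified flows by Chen and Zhang \cite{CZ} and for rotating stratified flows by Huang, Luo, Sun, Wu and Xu \cite{HLSWX}. Both papers obtain the threshold $\nu^{2/3}$ up to logarithms. We know of no other proof of the results of \cite{LSWWZ}.

\subsection{Main results}

As in \cite{LSWWZ}, $\HH^r$ is the Sobolev space built on the derivatives $(\pa_{x_1},\pa_y+t\pa_{x_1},\pa_z)$. Thus $\|f(t)\|_{\HH^r}$ is the $H^r$ norm of $(x,y,z)\mapsto f(t,x+ty,y,z)$.

\begin{theo}[Nonlinear stability on $\T\times\R^2$]\label{theo1}
Let $\DD=\R^2$ and $B_\beta>0$. There are $\epsilon_0,C>0$, depending only on $\beta$, with the following property. Let $0<\nu\leq1$ and $\alpha\geq\frac23$, and let $\uu_{in}$ be divergence-free with
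\begin{equation*}
\varepsilon_0\tri\|(1+\pa_z)\uu_{in}\|_{H^5}\leq\epsilon_0\nu^\alpha .
\end{equation*}
Then \eqref{eq-u} has a unique solution $\uu\in C([0,\infty);H^4)$. It satisfies
\begin{equation}\label{main-1}
\|(1+\pa_z)\uu\|_{L^\infty_t\HH^4}+\nu^{\frac12}\|\nabla_{\x_1}(1+\pa_z)\uu\|_{L^2_t\HH^4}+\nu^{\frac16}\|(1+\pa_z)\uu_{\neq}\|_{L^2_t\HH^4}\leq C\varepsilon_0
\end{equation}
and, for all $t\geq0$,
\begin{equation}\label{main-2}
\|\uu_{\neq}(t)\|_{\HH^4}+(1+t)\|u^2_{\neq}(t)\|_{\HH^3}\leq C\varepsilon_0e^{-\nu^{1/3}t}.
\end{equation}
\end{theo}

\begin{theo}[Nonlinear stability on $\T\times\R\times\T$]\label{theo2}
The same statement holds for $\DD=\R\times\T$ and $\alpha\geq\frac56$.
\end{theo}

\begin{rema}
These results contain the two stability theorems of \cite{LSWWZ}, numbered 1.1 and 1.4 there. On $\T\times\R^2$, that paper assumes $\alpha>\frac23$ and also requires $(1+\pa_z)\uu_{in}$ to be small in $W^{2,1}$. Estimate \eqref{main-2} contains the inviscid damping and enhanced dissipation bounds of its Theorems 1.2 and 1.5. We do not revisit the $L^\infty$ estimates for $\uu_0$, which \cite{LSWWZ} derives after stability has been proved.
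\end{rema}

\subsection{Obstacles \& strategies}

We solve Duhamel's formula by iteration, in the manner of Fujita and Kato \cite{FK}. The forcing is measured in a weighted $L^1_tL^2$ norm on each unit frequency cube, and these norms are then summed in $\ell^2$. Taking the time norm first is an idea of Chemin and Lerner \cite{CL}. Its version with unit cubes is familiar from dispersive equations in modulation spaces \cite{WH}. Each frequency piece of the solution is then a superposition of linear solutions, so it is enough to estimate the product of two linear solutions.

\subsubsection{Non-zero modes}

The main obstacle is the reaction term $u^2_{\neq}\pa_y\uu_{\neq}$, with the first factor at high frequency. Each frequency $(k,\xi,\eta)$ of that factor acts mostly near its own critical time $\xi/k$. An energy method sums over frequencies at a fixed time, and so needs a multiplier that records all the critical times. On a unit cube there is only one critical time, up to $O(1)$, and we can integrate in $t$ directly.

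We also estimate the velocity itself, and use the good unknowns only for the linear problem. The nonlinear pressure is then an orthogonal projection and needs no estimate. All interactions that involve a non-zero mode are handled together in Section \ref{sec-nonzero}.

\subsubsection{Zero modes}

Here we rely on an observation of \cite{LSWWZ}: each term of $u_0^2\pa_y\uu_0+u_0^3\pa_z\uu_0$ has a factor, $\pa_y\uu_0$ or $u_0^3$, that decays on $\R^2$ like $t^{-1}$ rather than $t^{-1/2}$. We use it with different exponents. The product estimate $L^6_tL^6\times L^6_tL^3\subset L^3_tL^2$, followed by the decay of the heat flow, costs exactly $\nu^{-2/3}$ and loses no derivative on the high frequency. This makes an $L^2_tL^\infty$ bound for $\uu_0$ unnecessary, and with it the $W^{2,1}$ assumption.

\medskip
\noindent\textbf{Notation.} Constants in $\lesssim$ and $\sim$ depend only on $\beta$. We write $\jp{a}=(1+|a|^2)^{1/2}$, and superscripts on vectors denote components. The frequency variable is $\zeta=(k,\xi,\eta)$, with counting measure in the discrete directions. We put $\cR_2=\pa_y|\nabla_{y,z}|^{-1}$, $\cR_3=\pa_z|\nabla_{y,z}|^{-1}$, and
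\[
T\tri\nu^{-\frac13},\qquad \Lambda\tri\sqrt{\ln(eT)},\qquad
\alpha_*\tri\tfrac23\ \text{ if }\DD=\R^2,\qquad \alpha_*\tri\tfrac56\ \text{ if }\DD=\R\times\T .
\]

\noindent\textbf{Organization.} Section \ref{sec-pre} treats the linear problem and defines the weights. Section \ref{sec-space} introduces the function space and states the bilinear estimate, which is proved in Sections \ref{sec-zero} and \ref{sec-nonzero}. The theorems follow in Section \ref{sec-proof}. Appendix \ref{app} proves the Strichartz estimates.

\section{Preliminaries}\label{sec-pre}

\subsection{Good unknowns and change of frame}

Let $U(t,x,y,z)=\uu(t,x+ty,y,z)$. The gradient becomes $\tn=(\pa_x,\ty,\pa_z)$, where $\ty=\pa_y-t\pa_x$. Its symbol is $iK$, with
\[
K=K(t,\zeta)\tri(k,\tilde\xi,\eta),\qquad \tilde\xi\tri\xi-kt .
\]
Let $\Pi_t$ be the Fourier multiplier that projects orthogonally onto $K^\perp$. Then \eqref{eq-u} reads
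\begin{equation}\label{eq-U}
\pa_t\hat U+\nu|K|^2\hat U=L\hat U+\hat F,\qquad K\cdot\hat U=0,\qquad F=-\Pi_t(U\cdot\tn U),
\end{equation}
where $L=L(t,\zeta)$ is the bounded matrix given by
\[
Lv=\big((\beta-1)v^2,-\beta v^1,0\big)+\frac{K}{|K|^2}\big((2-\beta)kv^2+\beta\tilde\xi v^1\big).
\]
The equation $v'=Lv$ conserves $K\cdot v$. The linear propagator $S(t,s)$ acts on fields with $K(s)\cdot\hat f=0$ by
\begin{equation}\label{def-S}
\widehat{S(t,s)f}=E(t)v(t),\qquad E(t)\tri e^{-\nu\int_s^t|K|^2dt'},\qquad v'=Lv,\quad v(s)=\hat f(\zeta).
\end{equation}

Fix $\zeta$ and a solution of $v'=Lv$ with $K\cdot v=0$. Put $\rho=|(k,\eta)|$ and $\Omega=\eta v^1-kv^3$. From $\tilde\xi v^2=-kv^1-\eta v^3$ we get
\[
\Omega'=(\beta-1)\eta v^2,\qquad (|K|^2v^2)'=-\beta(\rho^2v^1+k\tilde\xi v^2)=-\beta\eta\Omega,\qquad \rho^2|v|^2=|K|^2|v^2|^2+|\Omega|^2 .
\]
We use the good unknowns of \cite{CDW,LSWWZ} in the normalization
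\[
Z=(a,b)\tri\Big(|K|v^2,\ \sqrt{\tfrac{\beta}{\beta-1}}\,\Omega\Big).
\]
With $\gamma\tri\operatorname{sgn}(\beta)\sqrt{B_\beta}$, the three identities become
\begin{equation}\label{eq-Z}
a'=-\frac{|K|'}{|K|}\,a-\frac{\gamma\eta}{|K|}\,b,\qquad b'=\frac{\gamma\eta}{|K|}\,a,\qquad |Z|\sim\rho|v| .
\end{equation}

\subsection{The linear estimates}

If $k=0$ and $\eta\neq0$, then \eqref{eq-Z} is a rotation with constant speed $\gamma\eta/|\zeta|$, and we split $Z$ along $(1,\mp i)$. If $k=\eta=0$ and $\xi\neq0$, then $v^2=0$ and $Lv=0$. Hence, for divergence-free $f$ independent of $x$,
\begin{equation}\label{zero-rep}
S(t,s)f=\sum_\pm e^{\nu(t-s)\Delta}e^{\pm\gamma(t-s)\cR_3}f_\pm,\qquad \dive f_\pm=0,\qquad|\hat f_\pm|\lesssim|\hat f| .
\end{equation}

For $k\neq0$, the velocity can grow until the critical time $\xi/k$. This growth is measured by
\[
\kappa(t,\zeta)\tri\min_{0\leq t'\leq t}\jp{K(t',\zeta)},\qquad\text{so that}\qquad \jp{\rho}\leq\kappa(t,\zeta)\leq\jp{\zeta}.
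\]
This function plays the role of the stretching multiplier of \cite{BGM,LSWWZ}. The same running minimum appears in the analysis of that multiplier in \cite{HLSWX}.

\begin{lemm}\label{lem-ode}
Let $k\neq0$ and $0\leq s\leq t$. If $v'=Lv$, $K\cdot v=0$ and $|v(s)|=1$, then
\begin{gather}
\kappa(t)|v(t)|\lesssim\kappa(s),\label{ode-1}\\
|v(t)|\lesssim1+\frac{\kappa(s)}{\sqrt{\ln(2|K(t)|)}},\label{ode-2}\\
\int_s^\infty e^{-(t-s)/T}|v^2(t)|\,dt\lesssim\kappa(s)+\Lambda.\label{ode-3}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{eq-Z},
\[
(|K|^2|Z|^2)'=2|K||K|'|b|^2,\qquad (|Z|^2)'=-2\frac{|K|'}{|K|}|a|^2 .
\]
So $|K||Z|$ is non-increasing for $t\leq\xi/k$, and $|Z|$ is non-increasing for $t\geq\xi/k$. Therefore $|Z(t)|\min_{[0,t]}|K|$ is non-increasing, which gives \eqref{ode-1}.

For the other two bounds we compare \eqref{eq-Z} with a damped oscillator. Define a new time $\tau$ by $\rho\sinh\tau=|k|(t-\xi/k)$, and let $\tau_0$ correspond to $t=s$. Then $|K|=\rho\cosh\tau$ and $d\tau=|k|\,dt/|K|$. With $\lambda=\gamma\eta/|k|$,
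\[
\frac{dZ}{d\tau}=\mathsf MZ+\binom g0,\qquad \mathsf M\tri\begin{pmatrix}-1&-\lambda\\ \lambda&0\end{pmatrix},\qquad g\tri(1-\tanh\tau)\,a .
\]
Since $\kappa(t)\geq\rho\cosh(\min\{\tau,0\})$, estimate \eqref{ode-1} gives
\begin{equation}\label{est-g}
|g(\tau)|\lesssim\kappa(s)e^{-|\tau|},\qquad\text{while}\qquad |Z(\tau_0)|\sim\rho\leq\kappa(s).
\end{equation}
For $\tau\geq0$ the matrix $e^{\tau\mathsf M}$ has norm at most $1$, because $\mathsf M+\mathsf M^*\leq0$. Explicitly,
\[
e^{\tau\mathsf M}=\begin{pmatrix}h'&-\lambda h\\ \lambda h&h'+h\end{pmatrix},\qquad h(\tau)\tri e^{-\tau/2}\,\frac{\sinh(\delta\tau)}{\delta},\qquad \delta\tri\sqrt{\tfrac14-\lambda^2}.
\]
If $|\lambda|\geq\frac14$, then $0\leq\operatorname{Re}\delta\leq\frac{\sqrt3}4$ and $|\lambda|\leq\frac12+|\delta|$. If $|\lambda|<\frac14$, then $\frac{\sqrt3}4<\delta\leq\frac12$ and $\lambda^2\leq\frac12-\delta\leq2\lambda^2$. We obtain the usual bounds for the damped wave equation (compare \cite{Mat}):
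\begin{equation}\label{est-h}
\begin{aligned}
&|h'|+|\lambda h|\lesssim e^{-\tau/20}&&\text{if }|\lambda|\geq\tfrac14,\\
&|h'|\lesssim e^{-\tau/2}+\lambda^2e^{-\lambda^2\tau},\qquad|\lambda h|\lesssim|\lambda|e^{-\lambda^2\tau}&&\text{if }|\lambda|<\tfrac14 .
\end{aligned}
\end{equation}

In both cases $|h'|+|\lambda h|\lesssim\jp{\tau}^{-1/2}$. By Duhamel's formula and \eqref{est-g},
\[
|Z(\tau)|\lesssim\rho+\kappa(s)\int_\R\jp{\tau-\sigma}^{-\frac12}e^{-|\sigma|}\,d\sigma\lesssim\rho+\kappa(s)\jp{\tau}^{-\frac12}.
\]
Divide by $\rho$ and use $\ln(2|K|)\leq\ln(2\rho)+|\tau|\lesssim\rho^2\jp{\tau}$. This proves \eqref{ode-2}.

For \eqref{ode-3}, we have $|v^2|\,dt=|k|^{-1}|a|\,d\tau$ and
\[
a(\tau)=h'(\tau-\tau_0)a(\tau_0)-\lambda h(\tau-\tau_0)b(\tau_0)+\int_{\tau_0}^\tau h'(\tau-\sigma)g(\sigma)\,d\sigma .
\]
By \eqref{est-g} and \eqref{est-h}, each term has $L^1(d\tau)$ norm $\lesssim\kappa(s)$, except the second when $|\lambda|<\frac14$. In that case $|b(\tau_0)|\lesssim\rho\lesssim|k|$ and $\|\lambda h\|_{L^2(0,\infty)}\lesssim1$. Since $d\tau\leq\jp{t-\xi/k}^{-1}dt$, the Cauchy-Schwarz inequality in $\tau$ bounds its contribution by a constant times
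\[
\Big(\int_s^\infty\frac{e^{-2(t-s)/T}}{\jp{t-\xi/k}}\,dt\Big)^{\frac12}\lesssim\Lambda .
\]
For the last step, split the integral at $|t-\xi/k|=T$.
\end{proof}

\subsection{The weights}

For $n=(k_n,m_n,l_n)\in\Z^3$, let $\Box_n$ be the Fourier projection onto the cube $n+[-\frac12,\frac12)^3$. The frequencies in this cube form a set of measure one, so
\begin{equation}\label{bern}
\|f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_{L^2}\qquad\text{if }f=\Box_nf .
\end{equation}
All these frequencies have $k=k_n$. Hence $K(t,\zeta)-K(t,n)=\zeta-n$, and $\kappa(t,\zeta)\sim\kappa_n(t)\tri\kappa(t,n)$ uniformly in $t$. We define
\[
w_n(t)\tri\kappa_n(t)+\min\{\jp n,\Lambda\},\qquad
e_n(t)\tri\begin{cases}e^{t/T},&k_n\neq0,\\ 1,&k_n=0,\end{cases}\qquad A_n\tri e_nw_n .
\]
Note that $1\leq\kappa_n\leq w_n\leq2\jp n$. Also $\kappa_n=\jp n$ if $t=0$ or $k_n=0$.

We write $n\approx p+q$ if $n-p-q\in\{0\}\times\{-1,0,1\}^2$. For all other $n$ we have $\Box_n(\Box_pf\,\Box_qg)=0$.

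\begin{lemm}\label{lem-weight}
If $n\approx p+q$, then
\begin{equation}\label{weight}
A_n\lesssim A_pA_q+\min\{|k_p|,|k_q|\}\,te^{t/T}.
\end{equation}
The last term can be omitted if $\max\{\jp p,\jp q\}\leq\Lambda$.
\end{lemm}

\begin{proof}
By symmetry, let $|k_p|\leq|k_q|$. Choose $t'\in[0,t]$ with $\jp{K(t',q)}=\kappa_q(t)$. Then
\[
\kappa_n(t)\leq\jp{K(t',n)}\lesssim\jp{K(t',p)}+\kappa_q(t)\leq\kappa_p(t)+|k_p|t+\kappa_q(t).
\]
Together with $\jp n\lesssim\jp p+\jp q$, this gives $w_n\lesssim w_p+w_q+|k_p|t$. If $\jp p,\jp q\leq\Lambda$, we have instead $w_n\lesssim\jp p+\jp q\leq w_p+w_q$. To conclude, use $w_p+w_q\leq2w_pw_q$ and $e_n\leq\min\{e_pe_q,e^{t/T}\}$.
\end{proof}

\section{Construction of the function space}\label{sec-space}

Our unknown is the forcing $F$ in \eqref{eq-U}. Put $\omega_n\tri\jp n^4\jp{l_n}$. Let $\cY$ be the Banach space of real vector fields $F\in L^1_tL^2$ such that $\tn\cdot F=0$ and
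\[
\|F\|_{\cY}^2\tri\sum_{n\in\Z^3}\omega_n^2\,\|A_n\Box_nF\|_{L^1_tL^2}^2<\infty .
\]
For a real divergence-free field $f$ and $F\in\cY$, set
\begin{equation}\label{duhamel}
\cU(f,F)(t)\tri S(t,0)f+\int_0^\infty\ind_{t\geq s}\,S(t,s)F(s)\,ds .
\end{equation}

An \emph{$n$-wave} is a field $U(t)=\ind_{t\geq s}\,S(t,s)f$, where
\[
s\geq0,\qquad f=\Box_nf,\qquad K(s)\cdot\hat f=0,\qquad A_n(s)\|f\|_{L^2}\leq1 .
\]
Formula \eqref{duhamel} writes $\Box_n\cU(f,F)$ as a superposition of $n$-waves, with total mass
\[
c_n(f,F)\tri A_n(0)\|\Box_nf\|_{L^2}+\|A_n\Box_nF\|_{L^1_tL^2}.
\]
Since $A_n(0)\leq2\jp n$, we have
\begin{equation}\label{mass}
\|\omega_nc_n(f,F)\|_{\ell^2}\lesssim\|(f,F)\|\tri\|(1+\pa_z)f\|_{H^5}+\|F\|_{\cY}.
\end{equation}
The following proposition contains all of the nonlinear analysis.

\begin{prop}\label{prop}
Let $U$ be a $p$-wave, let $V$ be a $q$-wave, and let $n\approx p+q$. Then
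\[
\|A_n\,U\cdot\tn V\|_{L^1_tL^2}\lesssim\nu^{-\alpha_*}\min\{\jp p,\jp q\}.
\]
\end{prop}

Before proving it, we record the estimates for a single wave.

\begin{lemm}\label{lem-wave}
Every $n$-wave $U$ satisfies
\begin{align}
\|e_n\kappa_nU\|_{L^\infty_tL^2}+\nu^{\frac12}\|A_n\tn U\|_{L^2_tL^2}&\lesssim1,\label{wave-1}\\
\nu^{\frac16}\|A_nU\|_{L^2_tL^2}+\nu^{\frac23}\|A_n\tn U\|_{L^1_tL^2}&\lesssim1\qquad\text{if }k_n\neq0,\label{wave-2}\\
\|e^{t/T}U^2\|_{L^1_tL^\infty}&\lesssim1\qquad\text{if }k_n\neq0\text{ and }\jp n\geq\Lambda.\label{wave-3}
\end{align}
\end{lemm}

\begin{proof}
Fix $\zeta$ in the cube and write $\hat U=Ev$ as in \eqref{def-S}. Since $E'=-\nu|K|^2E$,
\begin{equation}\label{diss}
\int_s^\infty|K|^2E\,dt\leq\nu^{-1}=T^3 .
\end{equation}
If $k_n=0$, the weights are constant in time and $|v|\lesssim|\hat f|$ by \eqref{zero-rep}. This gives \eqref{wave-1}.

Let $k_n\neq0$. Then $\int_s^t|K|^2dt'\geq(t-s)^3/12$, so $E^{1/2}\lesssim e^{-3(t-s)/T}$. The $L^\infty_t$ bound in \eqref{wave-1} now follows from \eqref{ode-1}. Let $J$ be the set of times at which $|K|<T^{1/2}$. It has length at most $2T^{1/2}$. We claim that
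\[
w_n(t)|v(t)|\lesssim(1+\Lambda\ind_J(t))\,w_n(s)|\hat f| .
\]
On $J$ this follows from \eqref{ode-1} and $w_n\leq2\Lambda\kappa_n$. Off $J$ we have $\ln(2|K|)\geq\Lambda^2/2$, and we apply \eqref{ode-1} and \eqref{ode-2} to the first and second summand of $w_n$, respectively. Hence
\[
|A_n\hat U|\lesssim(1+\Lambda\ind_J)\,e^{-2(t-s)/T}E^{\frac12}A_n(s)|\hat f| .
\]
By \eqref{diss} and $\Lambda^2|J|\lesssim T$,
\[
\int_s^\infty e^{2(t-s)/T}(T^2+|K|^2)\,|A_n\hat U|^2\,dt\lesssim T^3A_n(s)^2|\hat f|^2 .
\]
Integration in $\zeta$ gives both $L^2_t$ bounds. The $L^1_t$ bound in \eqref{wave-2} follows by the Cauchy-Schwarz inequality, as $\|e^{-(t-s)/T}\|_{L^2(s,\infty)}\leq T^{1/2}$.

Finally, if $\jp n\geq\Lambda$, then $w_n=\kappa_n+\Lambda$, and \eqref{ode-3} gives $\int_s^\infty e^{t/T}|\hat U^2|\,dt\lesssim A_n(s)|\hat f|$. Integrate in $\zeta$ and use \eqref{bern} to obtain \eqref{wave-3}.
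\end{proof}

\section{Estimates for zero modes}\label{sec-zero}

\subsection{The Strichartz estimates}

The next lemma is proved in Appendix \ref{app}. Its time norms are taken over $\R$.

\begin{lemm}\label{lem-str}
\textup{(1)} On $\R^2$, if $\hat f$ is supported in $\{N\leq|(\xi,\eta)|\leq2N\}$, then
\[
N^{-\frac23}\|e^{t\cR_3}f\|_{L^6_tL^6}+N^{-\frac13}\|e^{t\cR_3}\cR_2f\|_{L^6_tL^3}+N^{-1}\|e^{t\cR_3}\cR_2f\|_{L^3_tL^\infty}\lesssim\|f\|_{L^2}.
\]
\textup{(2)} On $\R\times\T$, if $f=\Box_nf$ with $k_n=0$ and $l_n\neq0$, then $\|e^{t\cR_3}f\|_{L^6_tL^\infty}\lesssim|n|^{\frac12}\|f\|_{L^2}$.
\end{lemm}

We also use \cite[Lemma 2.4]{BCD}. If $\mathcal C\subset\R^2$ is a fixed annulus and $\hat f$ is supported in $N\mathcal C$, then for some $c=c(\mathcal C)>0$,
\begin{equation}\label{heat}
\|e^{\nu t\Delta}f\|_{L^r}\lesssim e^{-c\nu N^2t}\|f\|_{L^r},\qquad1\leq r\leq\infty,\quad t\geq0 .
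\end{equation}
On $\R\times\T$ this holds for $r=2$ by Plancherel's theorem, and for $r=\infty$ by periodic extension.

\subsection{Proof of Proposition \ref{prop} when \texorpdfstring{$k_p=k_q=0$}{both waves are zero modes}}

Let $U$ and $V$ start at times $s$ and $s'$ from the data $f$ and $g$. Since $A_n\lesssim\jp p\jp q\leq A_pA_q$, it suffices to prove
\begin{equation}\label{zero-goal}
\|U^2\pa_yV+U^3\pa_zV\|_{L^1_tL^2}\lesssim\nu^{-\alpha_*}\min\{\jp p,\jp q\}\,\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
The product vanishes before the time $s_*=\max\{s,s'\}$. By \eqref{zero-rep}, we may assume that for $t\geq s_*$,
\[
U=e^{\nu(t-s)\Delta}U_*,\quad V=e^{\nu(t-s')\Delta}V_*,\qquad U_*=e^{\pm\gamma(t-s)\cR_3}f,\quad V_*=e^{\pm\gamma(t-s')\cR_3}g,
\]
with independent signs and with $f,g$ divergence-free.

\medskip
\noindent\textbf{$\bullet$ The case $\DD=\R^2$.} The relation $\xi\hat f^2+\eta\hat f^3=0$ gives $f^3=\cR_2\psi$ with $|\hat\psi|\leq|\hat f|$. Also $\pa_yg=\cR_2|\nabla_{y,z}|g$. Suppose first that $f$ and $g$ have frequencies of modulus in $[M,2M)$ and $[N,2N)$, and put $H=\max\{M,N\}$. By \eqref{heat}, H\"older's inequality and Lemma \ref{lem-str}(1), the left side of \eqref{zero-goal} is
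\begin{align*}
&\lesssim\|e^{-c\nu H^2(t-s_*)}\|_{L^{3/2}(s_*,\infty)}\Big(\|U_*^2\|_{L^6_tL^6}\|\pa_yV_*\|_{L^6_tL^3}+\|U_*^3\|_{L^3_tL^\infty}\|\pa_zV_*\|_{L^\infty_tL^2}\Big)\\
&\lesssim(\nu H^2)^{-\frac23}\big(M^{\frac23}N^{\frac43}+MN\big)\|f\|_{L^2}\|g\|_{L^2}
\lesssim\nu^{-\frac23}\min\{M,N\}^{\frac23}\|f\|_{L^2}\|g\|_{L^2}.
\end{align*}
In general, split $f$ and $g$ into such pieces with $M,N\in2^\Z$. A cube $p\neq0$ meets $O(1)$ annuli, all with $M\sim|p|$. The cube $p=0$ meets only annuli with $M\leq1$. Hence the sum of $\min\{M,N\}^{2/3}$ over the pieces is $\lesssim\min\{\jp p,\jp q\}^{2/3}$; for $p=q=0$, use $\min\{M,N\}^{2/3}\leq(MN)^{1/3}$. This proves \eqref{zero-goal}.

\medskip
\noindent\textbf{$\bullet$ The case $\DD=\R\times\T$.} If $l_p=0$, then $U^2=0$ by incompressibility. If $l_q=0$, then $\pa_zV=0$. So we may assume $H\tri\max\{|p|,|q|\}\geq1$, and Lemma \ref{lem-str}(2) applies to $U_*^2$ and $\pa_zV_*$ whenever they are non-zero. The left side of \eqref{zero-goal} is
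\begin{align*}
&\lesssim\|e^{-c\nu H^2(t-s_*)}\|_{L^{6/5}(s_*,\infty)}\Big(\|U_*^2\|_{L^6_tL^\infty}\|\pa_yV_*\|_{L^\infty_tL^2}+\|U_*^3\|_{L^\infty_tL^2}\|\pa_zV_*\|_{L^6_tL^\infty}\Big)\\
&\lesssim(\nu H^2)^{-\frac56}H^{\frac32}\|f\|_{L^2}\|g\|_{L^2}\leq\nu^{-\frac56}\|f\|_{L^2}\|g\|_{L^2}.
\end{align*}
This proves \eqref{zero-goal} in the second case. \qed

\section{Estimates for non-zero modes}\label{sec-nonzero}

We now prove Proposition \ref{prop} when $(k_p,k_q)\neq(0,0)$. The argument is the same on both domains and gives the factor $T^2=\nu^{-2/3}\leq\nu^{-\alpha_*}$. We treat the two terms of \eqref{weight} in turn.

\medskip
\noindent\textbf{Step 1: the term $A_pA_q$.} By \eqref{bern}, \eqref{wave-1} and \eqref{wave-2},
\[
\|A_pU\cdot A_q\tn V\|_{L^1_tL^2}\lesssim
\begin{cases}
\|A_pU\|_{L^2_tL^2}\|A_q\tn V\|_{L^2_tL^2}\lesssim\nu^{-\frac16-\frac12}&\text{if }k_p\neq0,\\[1ex]
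\|A_pU\|_{L^\infty_tL^2}\|A_q\tn V\|_{L^1_tL^2}\lesssim\nu^{-\frac23}&\text{if }k_p=0 .
\end{cases}
\]
In the second line we used $A_p\leq2\kappa_p$ and $k_q\neq0$.

\medskip
\noindent\textbf{Step 2: the remaining term.} It is present only if $k_pk_q\neq0$ and $\max\{\jp p,\jp q\}>\Lambda$, which we now assume. Since $\kappa_n\geq|(k_n,l_n)|$, estimates \eqref{wave-1} and \eqref{bern} give
\begin{equation}\label{decay}
|k_p|\,\|U(t)\|_{L^2\cap L^\infty}+|k_q|\,\|V(t)\|_{L^2}+\|\nabla_{x,z}V(t)\|_{L^2}\lesssim e^{-t/T}.
\end{equation}
Therefore
\[
|k_p|\,\big\|te^{t/T}(U^1\pa_xV+U^3\pa_zV)\big\|_{L^1_tL^2}\lesssim\int_0^\infty te^{-t/T}\,dt=T^2 .
\]
This leaves $U^2\ty V$, for which there are two cases.

Suppose that $\jp p\leq\jp q$. The constraint $K\cdot\hat U=0$ means that
\begin{equation}\label{damping}
kt\,\hat U^2=\zeta\cdot\hat U .
\end{equation}
Hence $t\|U^2\|_{L^\infty}\lesssim\jp p$ by \eqref{bern} and \eqref{decay}. As $|k_q|e^{t/T}\leq A_q$, estimate \eqref{wave-2} gives
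\[
|k_q|\,\|te^{t/T}U^2\ty V\|_{L^1_tL^2}\lesssim\jp p\,\|A_q\tn V\|_{L^1_tL^2}\lesssim\jp p\,T^2 .
\]

Suppose that $\jp q<\jp p$. This is the reaction term. By \eqref{decay},
\[
|k_q|\,t\,\|\ty V(t)\|_{L^2}\lesssim\jp q\jp t^2e^{-t/T}\lesssim\jp q\,T^2 .
\]
Moreover $\jp p>\Lambda$, so \eqref{wave-3} applies to $U$, and
\[
|k_q|\,\|te^{t/T}U^2\ty V\|_{L^1_tL^2}\lesssim\jp q\,T^2\,\|e^{t/T}U^2\|_{L^1_tL^\infty}\lesssim\jp q\,T^2 .
\]
Proposition \ref{prop} is now proved in all cases. \qed

\section{Proof of Theorems \ref{theo1} and \ref{theo2}}\label{sec-proof}

Since $\nu\leq1$, it suffices to take $\alpha=\alpha_*$.

\medskip
\noindent\textbf{Step 1: summation over the cubes.} Let $U=\cU(f,F)$ and $V=\cU(g,G)$, with masses $c_n$ and $c_n'$. The projection $\Pi_t$ commutes with $\Box_n$ and does not increase the $L^2$ norm. If $n\approx p+q$, then $\omega_n\lesssim\min\{\jp p,\jp q\}^{-4}\omega_p\omega_q$. Proposition \ref{prop} and Minkowski's inequality therefore give
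\[
\omega_n\|A_n\Box_n\Pi_t(U\cdot\tn V)\|_{L^1_tL^2}\lesssim\nu^{-\alpha_*}\sum_{p,q:\ n\approx p+q}\big(\jp p^{-3}+\jp q^{-3}\big)\,\omega_pc_p\,\omega_qc_q' .
\]
As $\jp p^{-3}\in\ell^2(\Z^3)$, we have $\|\jp p^{-3}\omega_pc_p\|_{\ell^1}\lesssim\|\omega_pc_p\|_{\ell^2}$, and likewise for $c'$. By Young's inequality and \eqref{mass}, there is $C_0=C_0(\beta)$ such that
\begin{equation}\label{bilinear}
\|\Pi_t(U\cdot\tn V)\|_{\cY}\leq C_0\nu^{-\alpha_*}\|(f,F)\|\,\|(g,G)\| .
\end{equation}

\noindent\textbf{Step 2: existence.} Define $\Phi(F)\tri-\Pi_t(U\cdot\tn U)$, where $U=\cU(\uu_{in},F)$. If $\|F\|_{\cY},\|G\|_{\cY}\leq\varepsilon_0\leq\epsilon_0\nu^{\alpha_*}$, then \eqref{bilinear} gives
\[
\|\Phi(F)\|_{\cY}\leq4C_0\epsilon_0\,\varepsilon_0,\qquad\|\Phi(F)-\Phi(G)\|_{\cY}\leq4C_0\epsilon_0\|F-G\|_{\cY}.
\]
Take $\epsilon_0=1/(8C_0)$. Then $\Phi$ has a fixed point $F$ with $\|F\|_{\cY}\leq\varepsilon_0$, and $U=\cU(\uu_{in},F)$ solves \eqref{eq-U} for all $t\geq0$.

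\medskip
\noindent\textbf{Step 3: the bounds.} By Lemma \ref{lem-wave} and Minkowski's inequality,
\[
\|e_n\Box_nU\|_{L^\infty_tL^2}+\nu^{\frac12}\|\tn\Box_nU\|_{L^2_tL^2}+\nu^{\frac16}\|\Box_nU_{\neq}\|_{L^2_tL^2}\lesssim c_n(\uu_{in},F).
\]
Multiply by $\omega_n$, take the $\ell^2$ norm and use \eqref{mass}. This gives \eqref{main-1} and $\|U_{\neq}(t)\|_{H^4}\lesssim\varepsilon_0e^{-t/T}$. Identity \eqref{damping} then gives \eqref{main-2}. Each $\Box_nU$ is continuous in time, and $\sum_n\Box_nU$ converges in $L^\infty_tH^4$. So $U$, and hence $\uu$, belongs to $C([0,\infty);H^4)$.

\medskip
\noindent\textbf{Step 4: uniqueness.} If $V$ is another solution in this class, then $W=U-V$ satisfies
\[
\pa_tW-\nu\tn\cdot\tn W=L(t,D)W-\Pi_t(V\cdot\tn W+W\cdot\tn U).
\]
Pairing with $W$ gives $\frac d{dt}\|W\|_{L^2}^2\lesssim(1+\|\tn U\|_{L^\infty})\|W\|_{L^2}^2$. Hence $W=0$ by Gronwall's lemma. \qed

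\begin{rema}
Estimates \eqref{ode-2} and \eqref{ode-3} serve only to reach the endpoint $\alpha=\frac23$. If one takes $\Lambda=1$ in the weights, then \eqref{ode-1} alone gives \eqref{wave-1} and \eqref{wave-2}. It also gives $|v^2(t)|\leq\rho|v(t)|/|K|\lesssim\kappa(s)\jp{t-\xi/k}^{-1}$, and so \eqref{wave-3} holds with $\ln(eT)$ on the right. The rest of the proof is unchanged. This shorter version already proves Theorem \ref{theo2}, and Theorem \ref{theo1} for $\alpha>\frac23$ with $\epsilon_0$ depending on $\alpha$.
\end{rema}

\appendix

\section{Dispersive and Strichartz estimates}\label{app}

We prove Lemma \ref{lem-str}. The decay rates below are known. On $\R^2$, the rate $|t|^{-1/2}$ is due to Elgindi and Widmayer \cite{EW}. The rate $|t|^{-1}$, and the proof in polar coordinates that we follow, are from \cite{LSWWZ}. For the rate $|t|^{-1/3}$ on $\R\times\T$, see \cite{HSX,CDW,LSWWZ} and the references there.

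We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. Let $\phi$ be real and smooth on an interval $I$, with $|\phi^{(j)}|\geq\Theta>0$ there. Suppose that $j\geq2$, or that $j=1$ and $\phi'$ is monotone. Then
\[
\Big|\int_Ie^{i\phi}\psi\Big|\leq C_j\Theta^{-1/j}\big(\|\psi\|_{L^\infty(I)}+\|\psi'\|_{L^1(I)}\big).
\]

We also use the standard $TT^*$ argument. Let $\chi$ be a symbol with $|\chi|\leq1$, and suppose that the kernel of $e^{t\cR_3}|\chi|^2(D)$ is bounded by $\Gamma|t|^{-\sigma}$. By interpolation with $L^2$, this operator maps $L^{r'}$ to $L^r$ with norm at most $(\Gamma|t|^{-\sigma})^{1-2/r}$, where $2\leq r\leq\infty$ and $r'$ is the conjugate exponent. The Hardy-Littlewood-Sobolev inequality in time and duality then give
\begin{equation}\label{TT}
\|e^{t\cR_3}\chi(D)f\|_{L^\mu_tL^r}\lesssim\Gamma^{\frac12-\frac1r}\|f\|_{L^2}\qquad\text{if}\quad\frac2\mu=\sigma\Big(1-\frac2r\Big)\in(0,1).
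\end{equation}

\subsection{Estimates on \texorpdfstring{$\R^2$}{R2}}

The symbols of $\cR_2$ and $\cR_3$ are homogeneous of degree zero, so by scaling we may take $N=1$. Choose $\chi_0\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[1,2]$. For $j=0,1$, let $\chi$ be the symbol of $\chi_0(|D|)\cR_2^j$. At the point $(R\cos\varphi,R\sin\varphi)$, the kernel of $e^{t\cR_3}|\chi|^2(D)$ is a constant multiple of
\[
I_j=\int_0^{2\pi}e^{it\sin\theta}(\cos\theta)^{2j}B(R\cos(\theta-\varphi))\,d\theta,\qquad B(X)\tri\int_0^\infty e^{iX\varrho}\chi_0(\varrho)^2\varrho\,d\varrho .
\]
The function $B$ is Schwartz. So $\theta\mapsto B(R\cos(\theta-\varphi))$ is bounded and has total variation at most $2\|B'\|_{L^1}$, uniformly in $R$ and $\varphi$. In particular $|I_j|\lesssim1$.

Cut $[0,2\pi]$ into eight equal intervals. On each of them $\cos\theta$ is monotone, and either $|\cos\theta|$ or $|\sin\theta|$ is at least $2^{-1/2}$. Van der Corput's lemma gives $|I_0|\lesssim\jp t^{-1/2}$. In $I_1$, write $e^{it\sin\theta}\cos\theta=(it)^{-1}\pa_\theta e^{it\sin\theta}$ and integrate by parts, to get $|I_1|\lesssim\jp t^{-1}$.

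Now apply \eqref{TT} with $(\sigma,\mu,r)=(\frac12,6,6)$ for $j=0$, and with $(1,6,3)$ and $(\frac23,3,\infty)$ for $j=1$. This proves Lemma \ref{lem-str}(1).

\subsection{Estimates on \texorpdfstring{$\R\times\T$}{R x T}}

Let $n=(0,m,l)$ with $l\neq0$, and let $\chi$ be the indicator function of its cube. The kernel is a constant multiple of
\[
e^{ilz}\int_{|\xi-m|\leq1/2}e^{iy\xi+it\phi(\xi)}\,d\xi,\qquad\phi(\xi)=\frac l\varrho,\qquad\varrho=|(\xi,l)|\sim|n| .
\]
We compute
\[
\phi''=l(2\xi^2-l^2)\varrho^{-5},\qquad\phi'''=3l\xi(3l^2-2\xi^2)\varrho^{-7}.
\]
Thus $|\phi'''|\gtrsim|n|^{-3}$ where $|l|/2\leq|\xi|\leq|l|$, and $|\phi''|\gtrsim|n|^{-3}$ elsewhere. These regions make up at most five intervals. For $|t|\geq|n|^3$, van der Corput's lemma bounds the kernel by $C|n||t|^{-1/3}$. For $|t|\leq|n|^3$ this bound is trivial. Lemma \ref{lem-str}(2) follows from \eqref{TT} with $\Gamma=C|n|$ and $(\sigma,\mu,r)=(\frac13,6,\infty)$. \qed

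\end{document}
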